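\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\aX}{\mathcal{X}}
\newcommand{\aY}{\mathcal{Y}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sma}{\wedge}
\newcommand{\term}[1]{\textit{#1}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{maincor}{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[An elementary proof of the K\"unneth theorem for $TP$]
{An elementary proof of the K\"unneth theorem for topological periodic
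cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 19D55.}
\keywords{K\"unneth theorem, topological Hochschild homology, circle
action, Tate construction.}

\begin{abstract}
We reprove the Blumberg--Mandell K\"unneth theorem for $TP$ of smooth
and proper dg categories over a perfect field of positive
characteristic. The proof is an induction on the rank of $THH_{*}$,
and it involves no calculation of $TP$ or $TC^{-}$, no completion, and
no spectral sequence.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The circle group $\bT$ acts on the topological Hochschild homology
$THH(\aX)$ of a dg category $\aX$, and the Tate construction of this
action is the topological periodic cyclic homology $TP(\aX)$. In
characteristic $p$, this theory serves as a noncommutative form of
crystalline cohomology. Hesselholt~\cite{Hesselholt} used it to give a
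cohomological description of zeta functions over finite fields, and
Blumberg--Mandell~\cite{BM} proved that it satisfies a K\"unneth
formula for smooth and proper dg categories. Their theorem has since
been applied to noncommutative motives~\cite{Tabuada} and to
noncommutative Hodge-to-de~Rham degeneration~\cite{Mathew}.

This paper gives a short proof of that theorem. We state it in the
sharper form found by Antieau--Mathew--Nikolaus~\cite[3.3]{AMN}, which
places no condition on the second factor. All smash products are
derived.

\begin{main}[K\"unneth formula]\label{main:Kunneth}
Suppose that $\aX$ and $\aY$ are small dg categories over a perfect
field $k$ of characteristic $p>0$, and that $\aX$ is smooth and
proper. Then the K\"unneth map
\[
TP(\aX)\sma_{TP(k)}TP(\aY)\longrightarrow TP(\aX\otimes_{k}\aY)
\]
is an equivalence.
\end{main}

As observed in~\cite{AMN}, this is formal once $THH(\aX)$ is known to
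be built from finitely many copies of $THH(k)$, compatibly with the
circle action. We obtain such a description from the next two
theorems. The first is the substance of the proof.

\begin{main}\label{main:finite}
Let $k$ be a perfect field of characteristic $p>0$ and let $M$ be a
Borel $\bT$-equivariant $THH(k)$-module. If $\pi_{*}M$ is finitely
generated over $THH_{*}(k)$, then $M$ can be built equivariantly from
$THH(k)$ by finitely many shifts and cofibers.
\end{main}

\begin{main}\label{main:fg}
For a smooth and proper dg category $\aX$ over such a field $k$, the
$THH_{*}(k)$-module $THH_{*}(\aX)$ is finitely generated.
\end{main}

The same deduction recovers the finiteness theorem for $TP$
of~\cite{BM}, along with the variants of both results for other
subgroups and for homotopy fixed points~\cite[3.3]{AMN}.

\begin{maincor}
Let $k$, $\aX$, and $\aY$ be as in Theorem~\ref{main:Kunneth}, let $G$
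be a closed subgroup of $\bT$, and let $E$ denote $THH(-)^{tG}$ or
$THH(-)^{hG}$. Then $E(\aX)$ is a finite $E(k)$-module and
$E(\aX)\sma_{E(k)}E(\aY)\to E(\aX\otimes_{k}\aY)$ is an equivalence.
\end{maincor}

Here is the idea behind Theorem~\ref{main:finite}. By B\"okstedt
periodicity, $THH_{*}(k)$ is a polynomial ring $k[t]$. After passing
to a connective cover, we can assume that $\pi_{*}M$ is torsion free.
Coning off \emph{any} nonzero class then lowers the rank, so all we
need is one nonzero class that lifts to $M^{h\bT}$. Pick a nonzero
class and try to lift it. If the attempt fails, then the obstruction
is another nonzero class in $\pi_{*}M$, and \emph{the obstruction
itself lifts}.

The earlier proofs establish finiteness after taking Tate or homotopy
fixed points. Blumberg--Mandell construct a multiplicative filtered
model of the Tate construction and compare two spectral sequences; to
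get convergence, they show that $TP_{*}(\aX)$ is finitely generated
over $TP_{*}(k)\cong W(k)[v^{\pm1}]$. The simplest previous proofs
that we know are the two in~\cite{AMN}. The first uses the unipotence
theorem of Mathew--Naumann--Noel~\cite[7.35]{MNN} to identify
equivariant $THH(k)$-modules with complete modules over
$TC^{-}(k)=THH(k)^{h\bT}$. It then combines the regularity of
$\pi_{*}TC^{-}(k)$ with a Nakayama lemma for derived complete graded
modules. The second rests on the identification of $TP(k)$ with
$HW(k)^{t\bT}$ and the theorem of Bhatt--Morrow--Scholze~\cite{BMS}
that $TP$ lifts periodic cyclic homology to $W(k)$. The present proof
needs none of these ingredients. What replaces them is the standard
cell structure on the unit sphere in $\bC^{\infty}$. We never compute
a homotopy group of a Tate or homotopy fixed point spectrum, and the
one calculation we quote is B\"okstedt's, which all of these proofs
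use.

The new part of the paper is the argument in
Sections~\ref{sec:fixed} and~\ref{sec:rank}. As a statement,
Theorem~\ref{main:finite} differs from \cite[1.3]{AMN} only in that no
retracts are needed, and the method of \cite[2.15]{AMN} covers other
regular rings and other groups, which we do not treat. The equivariant
finiteness of $Hk$ over $THH(k)$ and its use with Postnikov towers
come from \cite[\S8]{BM}. The duality argument for
Theorem~\ref{main:fg} is pointed out in the introduction of~\cite{BM}
and used in~\cite{AMN}. We include proofs of these known steps, so
that no result of \cite{BM} or \cite{AMN} is assumed.

\section{Equivariant modules and the K\"unneth map}\label{sec:setup}

In this section we fix notation and recall how the map in
Theorem~\ref{main:Kunneth} is defined. From now on $k$ is a perfect
field of characteristic $p>0$, and dg categories are small and
$k$-linear.

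The word \term{equivariant} refers to the Borel theory, that is, to the
stable symmetric monoidal $\infty$-category
$\Sp^{B\bT}=\Fun(B\bT,\Sp)$. We write $\pi_{*}$ for the homotopy groups
of the underlying spectrum; these detect equivalences. The sphere
spectrum $\bS$ has the trivial action. For a closed subgroup $G$ of
$\bT$, the functors $(-)^{hG}$ and $(-)^{tG}$ from $\Sp^{B\bT}$ to
$\Sp$ are exact and lax symmetric monoidal \cite[I.3.1, I.4.3]{NS}.
This is all we use about the Tate construction.

The derived $\infty$-category of $k$ is symmetric monoidally
equivalent to that of $Hk$-modules \cite[7.1.2.13]{HA}, so we can view
the mapping complexes of a dg category $\aX$ as $Hk$-modules. Then
$THH(\aX)\in\Sp^{B\bT}$ is the realization of the cyclic bar
construction
\[
N_{q}(\aX)=\bigvee_{x_{0},\dotsc,x_{q}}
\aX(x_{1},x_{0})\sma\dotsb\sma\aX(x_{q},x_{q-1})\sma\aX(x_{0},x_{q}).
\]
This functor is lax symmetric monoidal. Hence
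\[
A=THH(k)
\]
is a commutative algebra in $\Sp^{B\bT}$ and $THH(\aX)$ is an
\term{equivariant $A$-module}, by which we mean a module over $A$ in
$\Sp^{B\bT}$.

\begin{thm}[B\"okstedt; see {\cite[\S5]{HM}}]\label{thm:Bokstedt}
As a graded ring, $\pi_{*}A\cong k[t]$ with $t$ in degree $2$.
\end{thm}

In particular $A$ is connective, so the connective covers
$\tau_{\geq n}M$ and Postnikov sections $\tau_{<n}M$ of an equivariant
$A$-module $M$ are again equivariant $A$-modules.

\begin{defn}
The \term{finite} equivariant $A$-modules form the smallest class that
contains $A$ and is closed under equivalences, shifts $\Sigma^{\pm1}$,
and cofibers of equivariant module maps. Finite modules over a ring
spectrum without group action are defined in the same way.
\end{defn}

If two terms of a cofiber sequence are finite, so is the third.
The conclusion of Theorem~\ref{main:finite} is that $M$ is finite.

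The K\"unneth formula for $THH$ itself is standard, and we give the
usual proof (compare \cite[\S15]{BM}).

\begin{prop}\label{prop:THH}
For all dg categories $\aX$ and $\aY$, the lax monoidal structure map
\[
\mu\colon THH(\aX)\sma_{A}THH(\aY)\longrightarrow THH(\aX\otimes_{k}\aY)
\]
is an equivalence of equivariant $A$-modules.
\end{prop}

\begin{proof}
Geometric realization commutes with relative smash products, so it is
enough to treat the map
$N_{q}(\aX)\sma_{N_{q}(k)}N_{q}(\aY)\to N_{q}(\aX\otimes_{k}\aY)$ for
each $q$. This is a wedge of maps
\[
\Bigl(\bigwedge_{i=0}^{q}P_{i}\Bigr)\sma_{Hk^{\sma(q+1)}}
\Bigl(\bigwedge_{i=0}^{q}Q_{i}\Bigr)\longrightarrow
\bigwedge_{i=0}^{q}(P_{i}\sma_{Hk}Q_{i})
\]
for $Hk$-modules $P_{i}$ and $Q_{i}$. Both sides commute with wedges
and shifts in each variable, and every $Hk$-module is a wedge of shifts
of $Hk$. When all the variables are $Hk$, the map is the unit
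equivalence.
\end{proof}

Let $\Phi\colon\Sp^{B\bT}\to\Sp$ be an exact lax symmetric monoidal
functor. It takes equivariant $A$-modules to $\Phi(A)$-modules and
comes with natural maps
\begin{equation}\label{eq:kappa}
\kappa_{M,N}\colon \Phi(M)\sma_{\Phi(A)}\Phi(N)\longrightarrow
\Phi(M\sma_{A}N).
\end{equation}
The \term{K\"unneth map} for $\Phi\circ THH$ is the composite
$\Phi(\mu)\circ\kappa_{THH(\aX),THH(\aY)}$. The map in
Theorem~\ref{main:Kunneth} is the case $\Phi=(-)^{t\bT}$.

\section[Proof of Theorem~\ref{main:Kunneth}]{Reduction to finiteness
(Proof of Theorem~\ref{main:Kunneth})}\label{sec:main}

Following~\cite{AMN}, we now deduce Theorem~\ref{main:Kunneth} and the
corollary from Theorems~\ref{main:finite} and~\ref{main:fg}, whose
proofs occupy the remaining sections.

\begin{proof}[Proof of Theorem~\ref{main:Kunneth} and the corollary]
Let $\Phi$ be $(-)^{tG}$ or $(-)^{hG}$ and let $N=THH(\aY)$. Consider
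the equivariant $A$-modules $M$ for which $\Phi(M)$ is a finite
$\Phi(A)$-module and $\kappa_{M,N}$ is an equivalence. This class
contains $A$, by the unit axiom for $\Phi$. It is closed under
equivalences, shifts, and cofibers, because $\Phi(M)$ and both sides
of~\eqref{eq:kappa} are exact in $M$. It therefore contains every
finite module, and by Theorems~\ref{main:finite} and~\ref{main:fg} it
contains $THH(\aX)$. Finally, $\Phi(\mu)$ is an equivalence by
Proposition~\ref{prop:THH}.
\end{proof}

Only exactness, naturality, and the unit axiom enter here. The
argument thus applies as it stands to the lax monoidal structure on
the Tate construction defined in~\cite[\S2]{BM}, and there is no need
to compare that structure with the one in~\cite{NS}.

\section{Fixed homotopy classes}\label{sec:fixed}

This section produces the classes along which we attach cells in the
proof of Theorem~\ref{main:finite}.

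\begin{defn}
For $X\in\Sp^{B\bT}$, a class in $\pi_{n}X$ is \term{fixed} if it is
represented by an equivariant map $\Sigma^{n}\bS\to X$.
\end{defn}

Equivariant maps preserve fixed classes. If $M$ is an equivariant
$A$-module and $x\in\pi_{n}M$ is fixed, then extension of scalars gives
a map of equivariant $A$-modules $\Sigma^{n}A\to M$ that sends the
generator to $x$.

Let $\bT$ act on $\bC^{r}$ by scalar multiplication. We write
$S(\bC^{r})$ and $D(\bC^{r})$ for the unit sphere and unit disk, and
$S^{\bC^{r}}$ for the suspension spectrum of $D(\bC^{r})/S(\bC^{r})$.
The next lemma says that the obstruction to being fixed is represented
by an equivariant map out of a shifted representation sphere. It is a
geometric version of the familiar fact that boundaries in the homotopy
fixed point spectral sequence are permanent cycles.

\begin{lem}\label{lem:obstruction}
Let $X\in\Sp^{B\bT}$ and suppose that $x\in\pi_{n}X$ is not fixed. Then
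for some $r\geq1$ there is an equivariant map
$\Sigma^{n-1}S^{\bC^{r}}\to X$ whose underlying class in
$\pi_{n+2r-1}X$ is nonzero.
\end{lem}

\begin{proof}
By shifting $X$, we can take $n=0$. Put
$E_{r}=\Sigma^{\infty}_{+}S(\bC^{r})$. The inclusion of the sphere in
the disk gives an equivariant cofiber sequence
\[
\Sigma^{-1}S^{\bC^{r}}\xrightarrow{\ \partial_{r}\ }E_{r}
\longrightarrow\Sigma^{\infty}_{+}D(\bC^{r}).
\]
The space $S(\bC^{r+1})$ is obtained from $S(\bC^{r})$ by attaching a
single free $\bT$-cell, with characteristic map
\[
\bT\times D(\bC^{r})\longrightarrow S(\bC^{r+1}),\qquad
(z,w)\longmapsto\bigl(zw,\,z\sqrt{1-|w|^{2}}\bigr),
\]
where $\bT$ acts on the source through the first factor only. On
$\{1\}\times S(\bC^{r})$ the attaching map is the identity. Hence an
equivariant map $f_{r}\colon E_{r}\to X$ extends equivariantly over
$E_{r+1}$ exactly when its underlying map extends over
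$\Sigma^{\infty}_{+}D(\bC^{r})$, that is, exactly when the underlying
map of $f_{r}\partial_{r}$ is null.

Start with the equivariant map
$f_{1}\colon E_{1}=\Sigma^{\infty}_{+}\bT\to X$ that restricts to $x$
at $1\in\bT$, and choose successive extensions $f_{2},f_{3},\dotsc$ for
as long as possible. Suppose that the process never stops. Since
$S(\bC^{\infty})$ is contractible, the collapse map
$\colim E_{r}\to\bS$ is an equivalence in $\Sp^{B\bT}$, and the $f_{r}$
assemble to an equivariant map $\bS\to X$ representing $x$. This
contradicts the hypothesis. So the process stops at some $f_{r}$, and
$f_{r}\partial_{r}$ is the required map.
\end{proof}

\begin{prop}\label{prop:fixed}\leavevmode
\begin{enumerate}
\item[(i)] If $X\in\Sp^{B\bT}$ has homotopy concentrated in degrees of
one parity, then all its homotopy classes are fixed.
\item[(ii)] Every nonzero equivariant $A$-module $M$ has a nonzero
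fixed class.
\end{enumerate}
\end{prop}

\begin{proof}
A class that is not fixed is nonzero, and Lemma~\ref{lem:obstruction}
produces from it a nonzero class of the opposite parity. This
proves~(i).

For (ii), choose a nonzero class $x\in\pi_{n}M$. If $x$ is fixed, we
are done. Otherwise the lemma gives an equivariant map from
$L=\Sigma^{n-1}S^{\bC^{r}}$ to $M$ whose underlying class $y$ is
nonzero. This map factors equivariantly as
\[
L\longrightarrow A\sma L\longrightarrow M.
\]
The underlying spectrum of $A\sma L$ is a shift of $A$, so by
Theorem~\ref{thm:Bokstedt} and~(i), all its classes are fixed. The
class $y$ is the image of one of them, and so is fixed as well.
\end{proof}

\section[Proof of Theorem~\ref{main:finite}]{Induction on the rank
(Proof of Theorem~\ref{main:finite})}\label{sec:rank}

Besides Proposition~\ref{prop:fixed}, this section uses only the
structure of finitely generated graded $k[t]$-modules. Each is a finite
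direct sum of shifts of $k[t]$ and of modules $k[t]/(t^{e})$, and the
number of free summands is the \term{rank}. We begin with a special
case of the theorem.

\begin{lem}\label{lem:parity}
Let $M$ be an equivariant $A$-module such that $\pi_{*}M$ is finitely
generated over $k[t]$ and concentrated in degrees of one parity. Then
$M$ is finite.
\end{lem}

\begin{proof}
Choose finitely many nonzero homogeneous generators. They are fixed by
Proposition~\ref{prop:fixed}(i), so they give an equivariant module map
$F\to M$ that is surjective on $\pi_{*}$, where $F$ is a finite wedge
of shifts of $A$, all of the same parity. Let $F'$ be the fiber. Then
$\pi_{*}F'$ is a graded submodule of $\pi_{*}F$, so it is free of
finite rank and concentrated in one parity. Its homogeneous basis
elements are again fixed, and they give an equivalence from a finite
wedge of shifts of $A$ to $F'$. Thus $F$ and $F'$ are finite, and so is
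$M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:finite}]
We argue by induction on the rank $d$ of $\pi_{*}M$. The torsion
submodule of $\pi_{*}M$ is finite dimensional over $k$, so it lies in
degrees below some $n$. Consider the cofiber sequence
\[
\tau_{\geq n}M\longrightarrow M\longrightarrow\tau_{<n}M.
\]
The module $\tau_{<n}M$ has finitely many nonzero homotopy groups, each
finite dimensional over $k$. Its Postnikov layers are finite by
Lemma~\ref{lem:parity}, and hence it is finite. It remains to show that
$M'=\tau_{\geq n}M$ is finite.

The $k[t]$-module $\pi_{*}M'$ is a torsion free submodule of finite
codimension in $\pi_{*}M$, so it is free of rank $d$. If $d=0$, then
$M'\simeq0$. If $d>0$, then Proposition~\ref{prop:fixed}(ii) provides a
nonzero fixed class $y\in\pi_{j}M'$, and with it a cofiber sequence of
equivariant $A$-modules
\[
\Sigma^{j}A\xrightarrow{\ y\ }M'\longrightarrow M''.
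\]
Because $\pi_{*}M'$ is torsion free, the first map is injective on
homotopy groups. Therefore $\pi_{*}M''\cong\pi_{*}M'/k[t]y$ is finitely
generated of rank $d-1$. By induction $M''$ is finite, and so $M'$ is
finite.
\end{proof}

\begin{example}
The cells cannot always be attached in order of increasing degree.
For $M=A\sma\bT_{+}$, the module $\pi_{*}M$ is free on classes $x$ and
$y$ of degrees $0$ and $1$. The fundamental class of $\bT$ carries $x$
to $y$, so $x$ is not fixed. The process in
Lemma~\ref{lem:obstruction} stops at $r=1$ with obstruction $y$, and
the resulting cofiber sequence is $\Sigma A\to M\to A$.
\end{example}

\section[Proof of Theorem~\ref{main:fg}]{Duality for smooth and proper
dg categories (Proof of Theorem~\ref{main:fg})}\label{sec:dual}

The circle action plays no part in this section. Recall that $\aX$ is
\term{proper} if each mapping complex has finite dimensional total
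homology, and \term{smooth} if the diagonal bimodule is compact in the
derived category of $\aX^{\op}\otimes_{k}\aX$-modules. Let
$\mathrm{Hmo}_{k}$ be the category obtained from dg categories by
inverting the Morita equivalences; it is symmetric monoidal under
$\otimes_{k}$. We use three standard facts.

\begin{enumerate}
\item[(a)] A smooth and proper dg category $\aX$ is dualizable in
$\mathrm{Hmo}_{k}$ \cite[\S5.4]{Toen}, \cite{CT}. Its dual is
$\aX^{\op}$, and the diagonal bimodule gives both the evaluation (by
properness) and the coevaluation (by smoothness).
\item[(b)] $THH$ sends Morita equivalences to equivalences
\cite[5.12]{BMloc}.
\item[(c)] A dualizable object in the derived category of a commutative
ring spectrum is a retract of a finite module \cite[III.7.9]{EKMM}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main:fg}]
By~(b) and Proposition~\ref{prop:THH}, $THH$ induces a strong symmetric
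monoidal functor from $\mathrm{Hmo}_{k}$ to the derived category of
non-equivariant $A$-modules. Such a functor preserves dualizable
objects, so by~(a) and~(c), $THH(\aX)$ is a retract of a finite
$A$-module. Since $k[t]$ is Noetherian, finite generation of homotopy
groups is preserved by shifts, cofibers, and retracts. It holds for
$A$, and hence for $THH(\aX)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMN}
Benjamin Antieau, Akhil Mathew, and Thomas Nikolaus.
\newblock On the Blumberg--Mandell K\"unneth theorem for TP.
\newblock {\em Selecta Math. (N.S.)}, 24(5):4555--4576, 2018.
\newblock Numbering as in arXiv:1710.05658.

\bibitem{BMS}
Bhargav Bhatt, Matthew Morrow, and Peter Scholze.
\newblock Topological Hochschild homology and integral $p$-adic Hodge theory.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 129:199--310, 2019.

\bibitem{BMloc}
Andrew~J. Blumberg and Michael~A. Mandell.
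\newblock Localization theorems in topological Hochschild homology and
topological cyclic homology.
\newblock {\em Geom. Topol.}, 16(2):1053--1120, 2012.

\bibitem{BM}
Andrew~J. Blumberg and Michael~A. Mandell.
\newblock The strong K\"unneth theorem for topological periodic cyclic homology.
\newblock {\em Mem. Amer. Math. Soc.}, 301(1508), 2024.
\newblock Numbering as in arXiv:1706.06846, version dated April 14, 2022.

\bibitem{CT}
Denis-Charles Cisinski and Gon\c{c}alo Tabuada.
\newblock Symmetric monoidal structure on non-commutative motives.
\newblock {\em J. K-Theory}, 9(2):201--268, 2012.

\bibitem{EKMM}
A.~D. Elmendorf, I.~Kriz, M.~A. Mandell, and J.~P. May.
\newblock {\em Rings, modules, and algebras in stable homotopy theory},
volume~47 of {\em Mathematical Surveys and Monographs}.
\newblock American Mathematical Society, Providence, RI, 1997.

\bibitem{Hesselholt}
Lars Hesselholt.
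\newblock Topological Hochschild homology and the Hasse--Weil zeta function.
\newblock In {\em An alpine bouquet of algebraic topology}, volume 708 of
{\em Contemp. Math.}, pages 157--180. Amer. Math. Soc., Providence, RI, 2018.

\bibitem{HM}
Lars Hesselholt and Ib~Madsen.
\newblock On the $K$-theory of finite algebras over Witt vectors of perfect fields.
\newblock {\em Topology}, 36(1):29--101, 1997.

\bibitem{HA}
Jacob Lurie.
\newblock {\em Higher algebra}.
\newblock Available from the author's web page, 2017.

\bibitem{Mathew}
Akhil Mathew.
\newblock Kaledin's degeneration theorem and topological Hochschild homology.
\newblock {\em Geom. Topol.}, 24(6):2675--2708, 2020.

\bibitem{MNN}
Akhil Mathew, Niko Naumann, and Justin Noel.
\newblock Nilpotence and descent in equivariant stable homotopy theory.
\newblock {\em Adv. Math.}, 305:994--1084, 2017.

\bibitem{NS}
Thomas Nikolaus and Peter Scholze.
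\newblock On topological cyclic homology.
\newblock {\em Acta Math.}, 221(2):203--409, 2018.

\bibitem{Tabuada}
Gon\c{c}alo Tabuada.
\newblock Noncommutative motives in positive characteristic and their applications.
\newblock arXiv:1707.04248, 2017.

\bibitem{Toen}
Bertrand To\"en.
\newblock Lectures on dg-categories.
\newblock In {\em Topics in algebraic and topological $K$-theory}, volume 2008 of
{\em Lecture Notes in Math.}, pages 243--302. Springer, Berlin, 2011.

\end{thebibliography}

\end{document}
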